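# Integrability by quadratures on singular level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grillo and Padrón proved that a Hamiltonian system with isotropic first integrals $F$ is integrable by quadratures, provided that $F$ is a submersion and, on a Poisson manifold, that the symplectic leaves are known. For real-analytic systems we remove both provisos. If meromorphic first integrals are isotropic on one open set, then *every* trajectory is linearized by quadratures. This includes trajectories in the critical, polar and indeterminacy sets of $F$ and in the singular set of the Poisson tensor. For complete flows, every recurrent trajectory is quasi-periodic. Both statements follow from a theorem on general vector fields that preserve tensors with a generically solvable symmetry algebra.

## 1. Introduction

### 1.1. Previous results

Let $(M,\Xi)$ be a Poisson manifold of dimension $n$, and let $F=(f_1,\dots,f_l)$ consist of first integrals of a Hamiltonian field $X_H$. We call $F$ *isotropic at $x$* if
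$$\ker d_xF\subset \operatorname{span}\{X_{f_1}(x),\dots,X_{f_l}(x)\}.\tag{1}$$
It is *weakly isotropic at $x$* if this holds with $\ker d_xF\cap\operatorname{Im}\Xi_x^\sharp$ on the left.

Grillo and Padrón [GP, §5] proved that $X_H$ is integrable by quadratures when $F$ is an isotropic **submersion**. This extends the theorems of Liouville and Mishchenko–Fomenko, since the brackets $\{f_i,f_j\}$ need not be functions of $F$. In the Poisson case they assume that the **symplectic leaves are known**. Weak isotropy then suffices, if $F$ has **constant rank on each leaf**. Their formulation by complete solutions of the Hamilton–Jacobi equation is locally equivalent to the one by submersions.

Grillo [G] gave further proofs for independent integrals. Later criteria concern contact manifolds [GP2], symmetry groups [GMP], and transitive finite-dimensional solvable Lie algebras of known vector fields [CFG]; see also [PSZ]. I know of no general result that integrates the trajectories on which the given integrals degenerate, even for commuting polynomials on $\mathbb R^{2d}$.

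Such trajectories can be complicated. Bolsinov and Taimanov [BT] constructed a smoothly integrable flow with positive topological entropy. Recently Liu–Liu–Zhang [LLZ] and Chen–Jiang [CJ] proved Paternain's conjecture that analytically Liouville integrable geodesic flows have zero entropy.

### 1.2. Quadratures

Everything is real-analytic unless stated otherwise. A *meromorphic tensor field* is locally $A/b$, where $A$ is an analytic tensor field and $b\not\equiv0$ is an analytic function. We always take it to be given in *lowest terms* at the point under study: $b$ and the components of $A$ have no common factor in the factorial ring of germs. The pair $(b,A)$ is then unique up to a unit.

Being in lowest terms means that the complex common zero set has codimension at least two. It therefore persists at nearby points, and coprime polynomials are in lowest terms everywhere. For an analytic tensor we take $b=1$.

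Fix coordinates centred at a point $p$. The *data* are the germs at $p$ of the denominators $b$ and of the components of the numerators $A$ of the given tensors. Define classes of germs, in any number of variables:

- $Q_0$ is the smallest class that contains the data and all polynomials and is closed under composition, partial differentiation and inversion of local diffeomorphisms.
- $Q_{i+1}$ is generated by the same operations from $Q_i$ and the primitives of closed 1-forms with coefficients in $Q_i$.

These are the operations used in [GP, G]. No integration is allowed in $Q_0$. For polynomial data, $Q_0$ consists of algebraic functions.

A submanifold germ is *of class $Q_i$* if it has a parametrization of that class. By the inverse function theorem, zero sets and local sections of $Q_i$ submersions are of class $Q_i$. So are images of $Q_i$ maps of constant rank.

**Definition.** A vector field $X$ is *linearized by quadratures at $p$* if there are

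- a submanifold germ $L\ni p$ of class $Q_0$, to which $X$ is tangent, and
- a coframe of closed 1-forms $\eta_1,\dots,\eta_r$ on $L$, of class $Q_0$, such that each $c_i=\eta_i(X)$ is constant.

The trajectory $\gamma$ with $\gamma(0)=p$ is then obtained, for small $t$, by inverting
$$\int_p^{\gamma(t)}\eta_i=c_it,\qquad i=1,\dots,r.\tag{2}$$

### 1.3. New results

A point $p$ is *recurrent* for a flow $\varphi_t$ if $\varphi_{t_j}(p)\to p$ for some $|t_j|\to\infty$. Its trajectory is *quasi-periodic* if its closure is an embedded torus, possibly a point, on which the flow is conjugate to a linear flow.

**Theorem A.** Let $(M,\Xi)$ be a connected analytic Poisson manifold and $H$ an analytic function. Let $F=(f_1,\dots,f_l)$ be meromorphic first integrals of $X_H$, and let $\rho$ be the generic rank of $dF$. Suppose that $F$ is analytic and isotropic on some nonempty open set.

1. $X_H$ is linearized by quadratures at **every** point of $M$, with $r\le n-\rho$. The only data are $\Xi$, $H$ and $F$.
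2. On any energy level on which the flow is complete, every recurrent trajectory is quasi-periodic, and every compact invariant set has zero topological entropy.

For example, if $\Xi$ and $H$ are polynomial and $F$ is rational, every solution is obtained by inverting integrals of closed algebraic 1-forms.

Part 1 is the main improvement. In part 2, I claim no novelty for commuting analytic integrals on a symplectic manifold, in view of [LLZ, CJ]. Here the integrals may have poles and need not commute, and $\Xi$ may degenerate.

Theorem A follows from a statement about general dynamical systems. Let $\sigma=(T_1,\dots,T_q)$ be meromorphic tensor fields of any types. Write $T_j=A_j/b_j$ in lowest terms at $p$, and put
$$\tau_j=(b_j,A_j),\qquad \tau=(\tau_1,\dots,\tau_q).$$
For a $q$-tuple of functions $u$, write $u\tau=(u_1\tau_1,\dots,u_q\tau_q)$. The *symmetry algebra* at $p$ is
$$\mathfrak g_p=\{Y\text{ a formal vector field at }p:\ \mathcal L_Y\tau+u\tau=0\text{ for some formal }u\}.$$
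This is a Lie algebra, independent of the choice of $\tau$. Its elements satisfy $\mathcal L_YT_j=0$ over the fraction field of the formal power series. Where all $T_j$ are analytic, these equations characterize it. We write $D^i\mathfrak g$ for the derived series, with $D^0\mathfrak g=\mathfrak g$.

**Theorem B.** Let $X$ be an analytic vector field on a connected manifold $M$. Let $\sigma$ be a finite family of $X$-invariant meromorphic tensor fields that includes $X$. Suppose that, for some $s\ge1$, we have $D^s\mathfrak g_x=0$ for all $x$ in a nonempty open set. Take $\sigma$ as the data.

1. The germ of the trajectory through every point of $M$ is of class $Q_s$.
2. If $s=1$, then $X$ is linearized by quadratures at every $p\in M$, with $T_pL=\{Y(p):Y\in\mathfrak g_p\}$.
3. Let $s=1$, and let $N$ be $M$ or a common level set of analytic functions belonging to $\sigma$. If $X$ is complete on $N$, then every recurrent trajectory in $N$ is quasi-periodic, and every compact invariant subset of $N$ has zero topological entropy.

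In contrast with Lie's theorem and [CFG], the symmetries need not be known. Their algebra may be infinite-dimensional and intransitive.

Section 7 also removes the constant rank hypothesis from the weakly isotropic theorem of [GP] in the analytic case. It extends the Euler–Jacobi and Bogoyavlenskij criteria to all trajectories. In the $C^\infty$ category I prove less: for isotropic submersions the leaves need not be known (Proposition 9).

### 1.4. Method

We replace the level set through $p$ by the locus of points where the data have the same jet as at $p$, up to a change of coordinates. This locus is smooth and can be found without integration.

Such loci appear in singularity theory as isosingular or trivial loci [E, HM, CH], and in Gromov's theory of rigid structures [Gr]. The commutativity of the symmetries of an integrable system underlies Morales–Ramis theory [MR]. Lemma 4 is in the spirit of the specialization theorem of Casale and Davy [CD]. Lemma 1 is a form of a classical argument of Zariski on derivations.

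## 2. Orbits of formal vector fields

We write $\mathfrak m$ for the maximal ideal of a ring of formal power series, and $j^k$ for the $k$-jet at the origin.

**Lemma 1.** Let $I\subset\mathbb R[[x]]$ be a proper ideal, and let $T=\bigcap_{f\in I}\ker d_0f$. Suppose that the values at $0$ of the formal vector fields preserving $I$ span $T$. Let $y_1,\dots,y_c\in I$ have differentials at $0$ that form a basis of the annihilator of $T$. Then $I=(y_1,\dots,y_c)$.

In particular, a proper ideal is zero if it is preserved by fields whose values span the whole tangent space.

*Proof.* Complete $y$ to formal coordinates $(y,t)$. If $I\ne(y)$, then $I$ contains a nonzero series $g(t)$. Choose one of least order $d$. Since $I$ is proper, $d\ge1$.

Some $v\in T$ does not annihilate the leading form of $g$. Choose $Y$ preserving $I$ with $Y(0)=v$. Then $(Yg)|_{y=0}$ belongs to $I$ and has order $d-1$, a contradiction.

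For the last assertion, every $Y$ preserving $I$ has $Y(0)\in T$. So $T$ is the whole tangent space and $c=0$. ∎

Let $\mathcal Y$ be a set of formal vector fields at a point $e$ of an analytic manifold. An analytic submanifold germ $O\ni e$ is an *orbit* of $\mathcal Y$ if the fields of $\mathcal Y$ preserve the formal ideal of $O$ and their values span $T_eO$. Their restrictions then generate the module of formal vector fields on $O$.

We shall often use the fact that an identity between analytic germs can be checked on Taylor series.

**Lemma 2.** Let $O$ be an orbit of $\mathcal Y$, and let $\pi$ be an analytic map. Suppose that each $Y\in\mathcal Y$ is $\pi$-related to a formal field $Y'$ at $\pi(e)$. Then $\pi|_O$ has constant rank near $e$, and its image is an orbit of the fields $Y'$.

*Proof.* Let $d$ be the rank at $e$, and let $y_i$ be coordinates on the target. In coordinates on $O$, the coefficients of the forms
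$$\pi^*(dy_{i_0}\wedge\dots\wedge dy_{i_d})|_O$$
generate a proper formal ideal $J$.

Since $\mathcal L_Y\pi^*=\pi^*\mathcal L_{Y'}$, the Lie derivative of such a form $\alpha$ has coefficients in $J$. These coefficients differ from the $Y$-derivatives of the coefficients of $\alpha$ by elements of $J$. Thus $\mathcal Y$ preserves $J$, and $J=0$ by Lemma 1. Hence the rank is constant.

The formal ideal of $\pi(O)$ is the kernel of $(\pi|_O)^*$, so each $Y'$ preserves it. The values $d\pi(Y(e))$ span the tangent space of $\pi(O)$. ∎

## 3. The symmetry algebra at a singular point

In Sections 3–6 we assume the hypotheses of Theorem B.

First, $X\in\mathfrak g_p$ for every $p$. Indeed, invariance of $T_j$ gives $b_j\mathcal L_X\tau_j=X(b_j)\tau_j$. The components of $\tau_j$ have no common factor, so $b_j$ divides $X(b_j)$. Thus $\mathcal L_X\tau_j$ is an analytic multiple of $\tau_j$. Moreover, $X$ is central in $\mathfrak g_p$, because $X$ belongs to $\sigma$.

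In coordinates centred at $p$, define the finite-dimensional vector spaces
$$E_k=\{(j^{k+1}Y,\,j^ku):\ \mathcal L_Y\tau+u\tau\equiv0\pmod{\mathfrak m^{k+1}}\}.$$

**Lemma 3.** For each $m$ and all sufficiently large $k$, the image of $E_k$ under $(Y,u)\mapsto j^mY$ is $j^m\mathfrak g_p$.

*Proof.* For fixed $i$, the images of $E_k$ in $E_i$ decrease with $k$. They therefore stabilize at a subspace $E_i^\infty$. Taking $k$ large for both $i$ and $i+1$ shows that $E_{i+1}^\infty\to E_i^\infty$ is onto. By successive lifting, every element of $E_i^\infty$ is the jet of a formal solution $(Y,u)$. Conversely, jets of formal solutions belong to every $E_k$. ∎

**Lemma 4.** $D^s\mathfrak g_p=0$ for every $p\in M$.

*Proof.* Let $M_0$ be the interior of the set of points where the assertion holds. It is nonempty. Let $U$ be a connected coordinate domain that meets $M_0$ and on which each $T_j$ is a quotient $A_j/b_j$. We show that $U\subset M_0$. Then $M_0$ is closed, and so equals $M$.

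Put $\delta_1(Y_1,Y_2)=[Y_1,Y_2]$, and let $\delta_{i+1}$ be the bracket of two copies of $\delta_i$ in separate arguments. The values of $\delta_s$ on a Lie algebra span its $s$-th derived algebra. In coordinates, $\delta_s$ is a multilinear expression with constant coefficients in the derivatives of order at most $s$ of its $2^s$ arguments.

Let $\mathcal K$ be the fraction field of the ring of analytic functions on $U$. For $k\ge s$, regard
$$\partial^\alpha(\mathcal L_YT_j)=0,\qquad |\alpha|\le k,\quad 1\le j\le q,\tag{3}$$
as a linear system over $\mathcal K$ in independent unknowns $\partial^\beta Y^i$, $|\beta|\le k+1$. Project its solution space to the unknowns with $|\beta|\le s$. These projections decrease with $k$ and stabilize at a $\mathcal K$-space $W$. Choose a basis $w_1,\dots,w_d$ of $W$ with analytic entries.

For every $k$, each $w_i$ lifts to a solution of (3) over $\mathcal K$. Let $x$ avoid the zeros of the $b_j$ and of the countably many denominators of these lifts. By Baire's theorem, such points are dense in $U$. At such a point we may use $\tau_j=(1,T_j)$. Evaluating the lifts at $x$ and applying Lemma 3 shows that $w_i(x)\in j^s\mathfrak g_x$.

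Consequently each analytic expression $\delta_s(w_{i_1},\dots,w_{i_{2^s}})$ vanishes on a dense subset of $U\cap M_0$. It therefore vanishes on $U$. Thus the multilinear map $\delta_s$ is zero on $W$.

Now let $p\in U$ be arbitrary. Taylor expansion embeds $\mathcal K$ in $\widehat{\mathcal K}=\operatorname{Frac}\mathbb R[[x-p]]$, compatibly with differentiation. The derivatives of any $Y\in\mathfrak g_p$ solve (3) over $\widehat{\mathcal K}$. Kernels and images commute with field extension, so
$$(\partial^\beta Y)_{|\beta|\le s}\in W\otimes_{\mathcal K}\widehat{\mathcal K}.$$
By multilinearity, $\delta_s$ vanishes on $\mathfrak g_p$. ∎

## 4. Finding the orbits without integration

Fix $p$, take coordinates centred at $p$, and write $\mathfrak g=\mathfrak g_p$.

Let $\mathcal F^m$ be the manifold of $m$-jets at $0$ of local diffeomorphisms $z$ of $\mathbb R^n$, with $z(0)$ in the coordinate domain. It is an open subset of the space of polynomial maps of degree at most $m$, and $\mathcal F^0$ is the coordinate domain itself. Let $e$ denote the jet of the identity. The tangent space $T_e\mathcal F^m$ is the space of $m$-jets of vector fields.

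Local diffeomorphisms act on $\mathcal F^m$ by left composition. A vector field $Y$ therefore has a prolongation
$$Y^{[m]}(z)=j^m(Y\circ z),\qquad Y^{[m]}(e)=j^mY.$$
Prolongation preserves brackets and commutes with the projections $\mathcal F^{m+1}\to\mathcal F^m$.

The formula involves finitely many derivatives of $Y$ at $z(0)$. So for formal $Y$ it defines a formal field at $e$. Identities involving prolongations pass from analytic to formal fields by truncation. An *orbit in $\mathcal F^m$* of an algebra of formal fields means an orbit through $e$ of their prolongations.

**Proposition 5.** For every $m$, the algebra $\mathfrak g$ has an orbit of class $Q_0$ in $\mathcal F^m$.

*Proof.* Choose $k\ge m$ as in Lemma 3. Let $\mathcal E$ be the manifold of pairs $(z,w)$, where $z\in\mathcal F^{k+1}$ and $w$ is a $q$-tuple of $k$-jets of nonvanishing functions. Write $e$ also for $(\mathrm{id},1)$. Define
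$$\Psi(z,w)=j^k(w\,z^*\tau),\qquad a_0=\Psi(e)=j^k\tau.$$
This expression is linear in the derivatives of $\tau$ at $z(0)$, with coefficients rational in $(z,w)$. So $\Psi$ is of class $Q_0$. We have
$$d_e\Psi(Y,u)=j^k(\mathcal L_Y\tau+u\tau),\qquad\text{hence}\qquad \ker d_e\Psi=E_k.$$

The pairs $(g,v)\in\mathcal E$ with $g(0)=0$ form a real algebraic group $G$. Its product, and its right action on $\mathcal E$, are given by
$$(z,w)\cdot(g,v)=(z\circ g,\ v\,(w\circ g)).$$
It acts linearly on $k$-jets of tensors by $a\cdot(g,v)=j^k(v\,g^*a)$, and $\Psi$ is equivariant. Let $S\subset G$ be the stabilizer of $a_0$. Then
$$\operatorname{Lie}S=\{(Y,u)\in E_k:\ Y(0)=0\}.$$

Let $I$ be the formal ideal at $e$ generated by the components of $\Psi-a_0$. Two families of fields preserve $I$.

- For each formal solution of $\mathcal L_Y\tau+u\tau=0$, take the field
$$(z,w)\longmapsto\big(j^{k+1}(Y\circ z),\ j^k((u\circ z)w)\big).$$
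The derivative of $\Psi$ along it is $j^k\big(w\,z^*(\mathcal L_Y\tau+u\tau)\big)=0$.
- Take the infinitesimal generators of the right action of $S$. They transform the components of $\Psi-a_0$ linearly among themselves.

By the choice of $k$, every element of $E_k$ differs from the jet of a formal solution by an element with $Y(0)=0$. So the values of the two families at $e$ span $E_k$.

By Lemma 1, $I$ is generated by some components of $\Psi-a_0$ with independent differentials. Therefore, near $e$,
$$P=\Psi^{-1}(a_0)$$
is a submanifold of class $Q_0$. It is an orbit of the two families, and $T_eP=E_k$.

Both families project to $\mathcal F^m$. By Lemma 2, the projection $P\to\mathcal F^m$ has constant rank. Its image is of class $Q_0$, and every $Y^{[m]}$ with $Y\in\mathfrak g$ is tangent to it. Its tangent space at $e$ is the image of $E_k$, which is $j^m\mathfrak g$. ∎

## 5. The quadratures

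The next proposition descends one step in the derived series. It uses one layer of quadratures and lowers the jet order by one.

**Proposition 6.** Let $\mathfrak h'\subset\mathfrak h$ be Lie algebras of formal vector fields at $0$, with $[\mathfrak h,\mathfrak h]\subset\mathfrak h'$. Suppose that $\mathfrak h$ has an orbit $O^+$ of class $Q_i$ in $\mathcal F^{m+1}$.

1. The projection $O\subset\mathcal F^m$ of $O^+$ is an orbit of $\mathfrak h$ of class $Q_i$. It carries a closed 1-form $\eta$ of class $Q_i$, with values in $j^m\mathfrak h/j^m\mathfrak h'$, such that
$$\eta(Y^{[m]})=j^mY\bmod j^m\mathfrak h'\qquad\text{for all }Y\in\mathfrak h.\tag{4}$$
In particular, the left side is constant on $O$.
2. The algebra $\mathfrak h'$ has an orbit of class $Q_{i+1}$ in $\mathcal F^m$.

*Proof.* By Lemma 2, $O$ is an orbit of class $Q_i$, and $O^+\to O$ is a submersion.

Consider Cartan's canonical form on $\mathcal F^{m+1}$,
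$$\theta_z(\dot z)=j^m\big((Dz)^{-1}\dot z\big).$$
It takes values in the $m$-jets of vector fields and has rational coefficients. It vanishes on vectors tangent to the fibres of $\mathcal F^{m+1}\to\mathcal F^m$.

Left composition with a diffeomorphism $\phi$ multiplies both $Dz$ and $\dot z$ by $D\phi\circ z$, and so preserves $\theta$. Hence $\mathcal L_{Y^{[m+1]}}\theta=0$ for every $Y$.

Let $\bar\theta$ be the restriction of $\theta$ to $O^+$, taken modulo $j^m\mathfrak h'$. For $Y\in\mathfrak h$, put $g_Y=\bar\theta(Y^{[m+1]})$. This is a vector-valued formal function on $O^+$. We have
$$g_Y(e)=j^mY\bmod j^m\mathfrak h',\qquad Z^{[m+1]}g_Y=g_{[Z,Y]}\quad(Z\in\mathfrak h).$$
So the components of the $g_Y$ with $Y\in\mathfrak h'$ generate a proper ideal preserved by $\mathfrak h$. By Lemma 1 they vanish.

Since $[\mathfrak h,\mathfrak h]\subset\mathfrak h'$, it follows that $g_Y$ is constant for every $Y\in\mathfrak h$. In particular, $\bar\theta$ takes values in $j^m\mathfrak h/j^m\mathfrak h'$. Cartan's formula gives
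$$\iota_{Y^{[m+1]}}d\bar\theta=\mathcal L_{Y^{[m+1]}}\bar\theta-dg_Y=0,$$
so $\bar\theta$ is closed.

A closed 1-form that vanishes on the fibres of a submersion is locally the pullback of a closed form on the base. Let $\eta$ be this form on $O$. It satisfies (4). It equals the pullback of $\bar\theta$ by any local section $O\to O^+$, so it is of class $Q_i$. This proves part 1.

Let $\Phi$ be the primitive of $\eta$ with $\Phi(e)=0$. By (4), it is a submersion of class $Q_{i+1}$, it is annihilated by the prolongations of $\mathfrak h'$, and $\ker d_e\Phi=j^m\mathfrak h'$. Thus $\Phi^{-1}(0)$ is the orbit required in part 2. ∎

**Proof of Theorem B(2).** By Lemma 4, $\mathfrak g$ is abelian. Proposition 5 gives an orbit $O^+\subset\mathcal F^1$ of class $Q_0$. Apply Proposition 6 with $m=0$, $\mathfrak h=\mathfrak g$ and $\mathfrak h'=0$.

We obtain an orbit $L\subset M$ and a closed form $\eta$ on $L$ with values in $V=j^0\mathfrak g=T_pL$. Both are of class $Q_0$. By (4), $\eta_p$ is the identity, so the components of $\eta$ form a coframe near $p$. Since $X\in\mathfrak g$, it is tangent to $L$, and $\eta(X)=X(p)$ is constant. ∎

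For later use, the definition of $\theta$ gives in this case
$$\eta_x^{-1}=Dz(0)|_V:V\longrightarrow T_xL\qquad\text{for }z\in O^+,\ z(0)=x.\tag{5}$$

**Proof of Theorem B(1).** Put $\mathfrak h_i=D^i\mathfrak g+\mathbb RX$. Since $X$ is central in $\mathfrak g$, we have $\mathfrak h_0=\mathfrak g$ and
$$[\mathfrak h_i,\mathfrak h_i]=D^{i+1}\mathfrak g\subset\mathfrak h_{i+1}\subset\mathfrak h_i.$$
By Proposition 5, $\mathfrak h_0$ has an orbit of class $Q_0$ in $\mathcal F^s$. By Proposition 6(2) and induction, $\mathfrak h_i$ has an orbit of class $Q_i$ in $\mathcal F^{s-i}$ for $0\le i\le s-1$.

By Lemma 4, $\mathfrak h_{s-1}$ is abelian. Apply Proposition 6(1) to it with $m=0$ and $\mathfrak h'=0$. This gives an $X$-invariant submanifold through $p$ and a closed coframe on it with constant values on $X$. Both are of class $Q_{s-1}$. By (2), the trajectory is of class $Q_s$. ∎

## 6. Recurrent trajectories

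We now prove Theorem B(3). Let $p\in N$, and keep the notation of the proof of B(2). In Proposition 5, choose $k$ so large that Lemma 3, with $m=1$, applies to both $k-1$ and $k$.

**Step 1. The linear parts of the elements of $S$ preserve $V$ and induce a finite group on it.**

Let $(g,v)\in S$ and put $\tau'=v\,g^*\tau$. Then $\tau'\equiv\tau\pmod{\mathfrak m^{k+1}}$. Suppose that $\mathcal L_Y\tau+u\tau\equiv0\pmod{\mathfrak m^k}$, and put
$$Y'=g^*Y,\qquad u'=u\circ g-Y'(v)/v.$$
Then $\mathcal L_{Y'}\tau'+u'\tau'\equiv0\pmod{\mathfrak m^k}$. The same congruence therefore holds with $\tau$ in place of $\tau'$. Since $V$ is the space of values $Y(0)$ of elements of $E_{k-1}$, we get $Dg(0)^{-1}V=V$.

If $(Y,u)\in\operatorname{Lie}S$, then $j^1Y=j^1Z$ for some $Z\in\mathfrak g$ with $Z(0)=0$. For every $Z'\in\mathfrak g$,
$$0=[Z',Z](0)=DZ(0)\,Z'(0).$$
Hence the identity component of $S$ acts trivially on $V$. A real algebraic group has finitely many components, which proves the claim.

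Fix an inner product on $V$ that is invariant under this finite group.

**Step 2. Near $p$, the germ $L$ coincides with an invariant subset of $M$.**

Call a local diffeomorphism $z:(\mathbb R^n,0)\to(M,x)$ an *admissible frame at $x$* if $j^k(w\,z^*\tau^x)=a_0$ for some tuple of units $w$. Here $\tau^x$ is any representation of $\sigma$ in lowest terms at $x$. Let $\Lambda$ be the set of points that have an admissible frame.

The jets of two admissible frames at the same point differ by an element of $S$. The flow preserves $\sigma$, so it carries admissible frames to admissible frames. Each analytic function in $\sigma$ is constant on $\Lambda$. Thus $\Lambda\subset N$, and $\varphi_t(\Lambda)=\Lambda$ for all $t$.

Since $L$ is the projection of the germ of $P$, we have $L\subset\Lambda$. For the converse, note that the orbit $a_0G$ is semialgebraic. It is therefore locally closed at some point, and by homogeneity at every point. By the open mapping theorem for transitive actions, $G\to a_0G$ is open.

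Let $x_j\in\Lambda$ tend to $p$, and put $e_j=(x_j+\mathrm{id},1)\in\mathcal E$. Then $\Psi(e_j)\in a_0G$ and $\Psi(e_j)\to a_0$. So $\Psi(e_j)=a_0h_j$, with $h_j$ tending to the identity of $G$. The points $e_jh_j^{-1}$ belong to $P$, tend to $e$, and lie over $x_j$. Hence $x_j\in L$ for large $j$.

We may therefore choose a connected representative of $L$ that is open in $\Lambda$.

**Step 3. The flow acts isometrically on an invariant submanifold through $p$.**

Put $\widetilde L=\bigcup_t\varphi_t(L)$. Each $\varphi_t(L)$ is an embedded submanifold that is open in $\Lambda$. So $\widetilde L$ is a connected embedded invariant submanifold of $M$.

By (5) and Step 1, every admissible frame at $x\in L$ maps $V$ onto $T_xL$, and all these frames induce the same inner product on $T_xL$. By flow invariance, the same holds at every point of $\widetilde L$.

This defines a flow-invariant Riemannian metric on $\widetilde L$. It is analytic, because on $L$ it is the pullback by $\eta$ of the inner product on $V$.

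**Step 4. Conclusion.**

The isometry group of a connected Riemannian manifold, complete or not, is a Lie group acting smoothly and properly. These are the theorems of Myers–Steenbrod and van Dantzig–van der Waerden; see [KN, Chapters I and VI].

Let $A$ be the closure of $\{\varphi_t\}$ in the isometry group of $\widetilde L$. It is connected and abelian, so $A\cong\mathbb T^a\times\mathbb R^b$. The projection of $\varphi_t$ to $\mathbb R^b$ has the form $t\xi$.

Suppose that $\varphi_{t_j}(p)\to p$ with $|t_j|\to\infty$. Since $\widetilde L$ is embedded, the convergence takes place in $\widetilde L$. By properness, $t_j\xi$ is bounded. Thus $\xi=0$, and $b=0$ by density. The closure of the trajectory is then the embedded torus $A\cdot p\cong A/A_p$, on which the flow acts by translations.

Finally, let $K\subset N$ be compact and invariant, and let $\mu$ be an ergodic invariant probability measure of $\varphi_1|_K$. Almost every point is recurrent and has an orbit dense in $\operatorname{supp}\mu$. So $\mu$ is carried by a torus on which $\varphi_1$ is a translation, and its entropy is zero. By the variational principle, the topological entropy of $\varphi_1|_K$ is the supremum of these entropies. It is therefore zero. ∎

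## 7. Applications

### 7.1. Proof of Theorem A

Take $X=X_H$ and $\sigma=(X_H,\Xi,H,f_1,\dots,f_l)$. All these tensors are $X$-invariant. Choose a nonempty open set on which $F$ is analytic and isotropic and both sides of (1) have constant rank. We show that $\mathfrak g_x$ is abelian at each point $x$ of this set.

Let $Y,Z\in\mathfrak g_x$. They annihilate every $f_i$, so (1) gives
$$Y=\sum a_iX_{f_i},\qquad Z=\sum c_iX_{f_i}$$
with formal coefficients. The field $Z$ preserves $\Xi$ and $f_i$, so it commutes with $X_{f_i}$. Therefore
$$[Z,Y]=\sum Z(a_i)X_{f_i}.$$
Both $Y$ and the fields $X_{f_i}$ preserve $\Xi$. Expanding $\mathcal L_Y\Xi=0$ thus gives
$$\sum X_{a_i}\wedge X_{f_i}=0.\tag{6}$$
Put $\beta=\sum c_i\,df_i$. By antisymmetry of the bracket, $\beta(X_g)=-Z(g)$ for every $g$. In particular, $\beta(X_{f_i})=0$. Contracting (6) with $\beta$ gives $\sum Z(a_i)X_{f_i}=0$. Hence $[Z,Y]=0$.

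Theorem B with $s=1$ now gives both parts of Theorem A, except for the bound on $r$. For that bound, let $p$ be any point. Over the fraction field of formal series at $p$, the matrix $dF$ has rank $\rho$, and its kernel contains $\mathfrak g_p$. Fields with independent values at $p$ are independent over this field. Hence $r\le n-\rho$. ∎

### 7.2. Weak isotropy without constant rank

**Corollary 7.** Let $\Xi$, $H$ and the first integrals $F$ be analytic. Let $\mathcal S$ be a symplectic leaf whose local analytic parametrizations are included in the data. Suppose that $F$ is weakly isotropic on some nonempty open subset of $\mathcal S$. Then $X_H$ is linearized by quadratures at every point of $\mathcal S$.

*Proof.* We have $\ker d(F|_{\mathcal S})=\ker dF\cap T\mathcal S$, and $X_{f_i}|_{\mathcal S}$ is the Hamiltonian field of $f_i|_{\mathcal S}$. So $F|_{\mathcal S}$ is isotropic on an open set. In the given parametrizations, the restrictions of $\Xi$, $H$ and $F$ are of class $Q_0$. Apply Theorem A to the connected manifold $\mathcal S$. ∎

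### 7.3. Non-Hamiltonian systems

**Corollary 8.** Let $X$ be an analytic vector field on a connected $n$-manifold. The objects below are meromorphic, and independence is required only at one point.

1. (Bogoyavlenskij's hypotheses [B].) Suppose that $Y_1,\dots,Y_d$ are independent vector fields commuting with each other and with $X$. Suppose that $f_1,\dots,f_{n-d}$ are independent common first integrals of $X$ and the $Y_i$. Then $X$ is linearized by quadratures at every point.
2. (Euler–Jacobi hypotheses.) Suppose that $X$ has $n-2$ independent first integrals and a nonzero invariant $n$-form $\Omega$. Then every trajectory germ is of class $Q_2$.

*Proof.* Let $\sigma$ consist of $X$ and the listed objects. By Theorem B, it suffices to compute $\mathfrak g_x$ near a generic point.

In case 1, a symmetry has the form $\sum a_iY_i$ with $Y_j(a_i)=0$ for all $i,j$. Any two such fields commute.

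In case 2, we may assume $X\not\equiv0$. Near a generic point there exist coordinates $(t,h,f)$ in which
$$X=\partial_t,\qquad \Omega=dt\wedge dh\wedge df_1\wedge\dots\wedge df_{n-2}.$$
The symmetries are the fields $\alpha(h,f)\partial_t+\beta(f)\partial_h$. Their brackets have the form $\alpha(h,f)\partial_t$, and such fields commute. Thus $D^2\mathfrak g_x=0$. ∎

### 7.4. The smooth case

Here the classes $Q_i$ are defined with $C^\infty$ germs.

**Proposition 9.** Let $\Xi$, $H$ and $F$ be smooth, and let $F$ be an everywhere isotropic submersion of first integrals. Then $X_H$ is linearized by quadratures at every point, with $L$ the fibre of $F$. The only data are $\Xi$, $H$ and $F$.

*Proof.* Let $(\mathcal S,\omega)$ be the local symplectic leaf through $p$, with the convention $\iota_{X_f}\omega=df$. We use only its existence. Put $\mathcal D=\ker dF$. By (1), sections of $\mathcal D$ are tangent to $\mathcal S$. So $L\subset\mathcal S$ near $p$, and $F|_{\mathcal S}$ has constant rank $c$.

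Renumber so that $X_{f_1}(p),\dots,X_{f_c}(p)$ is a maximal independent subfamily. On $\mathcal S$, the remaining $f_j$ are locally functions of $f_1,\dots,f_c$. Each $v\in\mathcal D|_{\mathcal S}$ therefore has a unique expression
$$v=\sum_{i=1}^c\eta_i(v)X_{f_i}.$$
On $L$, this linear system defines 1-forms $\eta_i$ of class $Q_0$, without reference to $\mathcal S$. They span $T^*L$.

Since $\omega$ vanishes on $\mathcal D$, we can write $\omega=\sum_{i\le c}\alpha_i\wedge df_i$ on $\mathcal S$. Contracting with $v\in\mathcal D$ gives $\alpha_i(v)=\eta_i(v)$. Contracting $d\omega=0$ with two vectors of $\mathcal D$ gives $d\alpha_i|_{\mathcal D}=0$. So the $\eta_i$ are closed on $L$.

Finally, $X_H$ is a section of $\mathcal D$, so $dH=\sum\eta_i(X_H)\,df_i$ on $\mathcal S$. Thus $H|_{\mathcal S}=h(f_1,\dots,f_c)$ locally, and $\eta_i(X_H)=\partial_ih$ is constant on $L$. Choose a coframe among the $\eta_i$. ∎

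## 8. Limits of the results

**Weak isotropy is not enough in Theorem A.** Let $Y$ be any nowhere vanishing analytic field on a manifold $B$. On $B\times\mathbb R$, with coordinate $y$ on the second factor, take $\Xi=Y\wedge\partial_y$ and $H=F=y$. Then $F$ is a weakly isotropic submersion and $X_H=\pm Y$. So weakly isotropic systems include all such flows, Anosov flows among them. In this example, knowing the leaves amounts to knowing the orbits of $Y$.

**Analyticity is needed in Theorem A(2).** The example of [BT] has commuting smooth integrals and positive entropy on a compact energy level.

**The condition $s=1$ is needed in Theorem B(3).** Consider the suspension of a hyperbolic element of $SL_2(\mathbb Z)$, with eigencoordinates $u,v$. Let $\sigma$ consist of $X=\partial_t$ and the metric $du\,dv+dt^2$. The symmetry algebra is spanned by $\partial_t,\partial_u,\partial_v$ and $u\partial_u-v\partial_v$. It has derived length two, and the flow has positive entropy.

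**The jet order is not bounded a priori.** The construction at $p$ uses finitely many derivatives of the data. Their number comes from Lemma 3 and may depend on $p$. The proof gives no estimate for it.

## References

- [B] O. Bogoyavlenskij, *Extended integrability and bi-Hamiltonian systems*, Comm. Math. Phys. 196 (1998).
- [BT] A. Bolsinov, I. Taimanov, *Integrable geodesic flows with positive topological entropy*, Invent. Math. 140 (2000), 639–650.
- [CD] G. Casale, D. Davy, *Spécialisation du groupoïde de Galois d'un champ de vecteurs*, arXiv:2004.09122.
- [CFG] J. F. Cariñena, F. Falceto, J. Grabowski, *Solvability of a Lie algebra of vector fields implies their integrability by quadratures*, arXiv:1606.02472.
- [CH] C. Chiu, H. Hauser, *Isosingular loci of algebraic varieties*, J. Pure Appl. Algebra 226 (2022), 107131.
- [CJ] X. Chen, X. Jiang, *A proof of the analytic entropy conjecture*, arXiv:2610.14065.
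- [E] R. Ephraim, *Isosingular loci and the Cartesian product structure of complex analytic singularities*, Trans. Amer. Math. Soc. 241 (1978).
- [G] S. Grillo, *Non-commutative integrability, exact solvability and the Hamilton–Jacobi theory*, arXiv:1804.10958.
- [GMP] S. Grillo, J. C. Marrero, E. Padrón, *Extended Hamilton–Jacobi theory, symmetries and integrability by quadratures*, Mathematics 9 (2021), 1357.
- [GP] S. Grillo, E. Padrón, *A Hamilton–Jacobi theory for general dynamical systems and integrability by quadratures in symplectic and Poisson manifolds*, arXiv:1512.03121.
- [GP2] S. Grillo, E. Padrón, *Extended Hamilton–Jacobi theory, contact manifolds, and integrability by quadratures*, J. Math. Phys. 61 (2020).
- [Gr] M. Gromov, *Rigid transformations groups*, in Géométrie différentielle (Paris, 1986), Hermann, 1988.
- [HM] H. Hauser, G. Müller, *The trivial locus of an analytic map germ*, Ann. Inst. Fourier 39 (1989).
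- [KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Wiley, 1963.
- [LLZ] F. Liu, X. Liu, X. Zhang, *Analytic Liouville integrable geodesic flow has zero entropy*, arXiv:2610.16640.
- [MR] J. J. Morales-Ruiz, J.-P. Ramis, *Galoisian obstructions to integrability of Hamiltonian systems*, Methods Appl. Anal. 8 (2001).
- [PSZ] A. J. Pan-Collantes, C. Sardón, X. Zhao, *Exact integration of Hamiltonian dynamics via Jacobi and Poisson $C^\infty$-structures*, arXiv:2602.11070.
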